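\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\area}{area}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Gh}{\hat{\mathrm{G}}}
\newcommand{\setZ}{\mathbb{Z}}

\title[A short proof of the $e$-expansion of LLT polynomials]{A short proof of the elementary expansion of vertical-strip LLT polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the formula of P.~Alexandersson and R.~Sulzgruber that expands a vertical-strip LLT polynomial in elementary symmetric functions as a sum over orientations.
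Both sides satisfy one recursion, which splits off a set of vertices containing the largest one.
For orientations this can be read off from the definition.
For colorings it follows from a brief computation in an algebra of vertex sets.
The only property of LLT polynomials that enters is their symmetry in two variables, which we also prove.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview of main results}

Vertical-strip LLT polynomials are symmetric functions that occur in the Shuffle Theorem and are close relatives of chromatic quasisymmetric functions.
Each of them is a generating function $\G_\Gamma(\xvec;q)$ for the colorings of a unit-interval graph $\Gamma$ in which some edges are declared strict.
P.~Alexandersson and R.~Sulzgruber~\cite{AS22} proved that
\begin{equation}\label{eq:main}
\G_\Gamma(\xvec;q)
=\sum_{\theta\in\mathcal{O}(\Gamma)}(q-1)^{\asc(\theta)}\,\e_{\lambda(\theta)}(\xvec),
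\end{equation}
where $\theta$ runs over orientations of $\Gamma$, and the partition $\lambda(\theta)$ is obtained by grouping the vertices according to the highest vertex they can reach.
This makes the $\e$-positivity of $\G_\Gamma(\xvec;q+1)$ visible.

The earlier proofs go through local linear relations among different graphs or orientations, and need a separate argument to show that these relations suffice.
The purpose of this paper is to derive \eqref{eq:main}, for all Schr\"oder paths, directly from the identity
\[
\G_\Gamma(x_1,x_2;q)=\G_\Gamma(x_2,x_1;q).
\]
The idea is to write the sum over colorings as a product with one factor for each color.
The identity above says that these factors commute.
It follows that adding a new largest vertex multiplies the product by a linear combination of $\e_0,\e_1,\e_2,\dotsc$.
The same thing visibly happens to the sum over orientations.

\medskip

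Section~\ref{sec:background} gives the history and the definitions, and states the common recursion in Theorems~\ref{thm:orientations} and~\ref{thm:colorings}.
These are proved in Sections~\ref{sec:orientations} and~\ref{sec:colorings}.
The only outside fact we use is that $\e_1,\e_2,\dotsc$ are algebraically independent \cite[I.(2.4)]{Mac95}.
Section~\ref{sec:applications}, which is not needed for \eqref{eq:main}, records two consequences and an open problem.

\section{Background and main results}\label{sec:background}

\subsection{Brief history of the expansion}

\begin{itemize}
\item[(1997)] LLT polynomials are defined by A.~Lascoux, B.~Leclerc and J.-Y.~Thibon \cite{LLT97}.

\item[(2005)] J.~Haglund, M.~Haiman and N.~Loehr~\cite{HHL05} give an elementary proof of their symmetry, by an induction in two variables.

\item[(2018)] The lattice path model of E.~Carlsson and A.~Mellit~\cite{CM18} is studied in terms of colorings by Alexandersson and G.~Panova~\cite{AP18}, who conjecture $\e$-positivity after the shift $q\mapsto q+1$.

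\item[(2019)] Formula~\eqref{eq:main} is conjectured by Alexandersson~\cite{Ale21} and, in an equivalent form, by A.~Garsia, J.~Haglund, D.~Qiu and M.~Romero~\cite{GHQR19}.
M.~D'Adderio~\cite{DAd20} obtains the positivity from the Dyck path algebra.

\item[(2020)] Alexandersson and Sulzgruber~\cite{AS22} prove \eqref{eq:main}.
They show that certain bounce relations determine the LLT polynomials, and verify these relations for both sides by bijections.

\item[(2020)] A.~Abreu and A.~Nigro~\cite{AN21b} prove a refined formula in the unicellular case, using their characterization by the modular law~\cite{AN21a}.

\item[(2026)] Alexandersson and L.~Dai~\cite{AD26} refine \eqref{eq:main} to flip classes of orientations and extend it to circular graphs.
Their proof for ordinary graphs combines a four-term identity, a connectivity theorem and a gluing argument.
\end{itemize}

Two of our tools are borrowed.
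The proof of Lemma~\ref{lem:symmetry} adapts the symmetry argument of~\cite{HHL05}, see also~\cite{AP18}.
Encoding a symmetric function by commuting elements of a noncommutative algebra is the method of S.~Fomin and C.~Greene~\cite{FG98}.
It has been applied to proper colorings of unit-interval graphs by B.-H.~Hwang~\cite{Hwa24}, by J.~Blasiak, H.~Eriksson, P.~Pylyavskyy and I.~Siegl~\cite{BEPS25}, and by OpenAI~\cite{Ope26}.
Our algebra is a square-free variant of the one in~\cite{Ope26} that allows strict edges.
Its product is also closely related to the coproduct of M.~Guay-Paquet~\cite{GP16}.
The step that appears to be new is the exchange relation in Lemma~\ref{lem:exchange}, together with its use to prove \eqref{eq:main}.

\subsection{Unit-interval graphs}

A \emph{decorated graph} $\Gamma=(V,E,S)$ is a simple graph on a finite set $V$ of positive integers, with a subset $S\subseteq E$ of \emph{strict} edges.
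Whenever we write an edge as $uv$, it is understood that $u<v$.
Put $\area(\Gamma)\coloneqq|E\setminus S|$.
We call $\Gamma$ a \emph{decorated unit-interval graph} if, for all vertices $u<v<w$,
\begin{equation}\label{eq:interval}
uw\in E\quad\Longrightarrow\quad uv,\,vw\in E\setminus S.
\end{equation}
This condition is inherited by induced subgraphs.

In~\cite{AS22} the graphs are indexed by \emph{Schr\"oder paths}.
Such a path $P$ runs from $(0,0)$ to $(n,n)$ with steps $\mathtt{n}=(0,1)$, $\mathtt{e}=(1,0)$ and $\mathtt{d}=(1,1)$, stays weakly above the main diagonal, and has no step along it.
Its graph $\Gamma_P$ has vertex set $[n]$.
For $u<v$, consider the unit cell with upper right corner $(u,v)$.
The pair $uv$ is a non-strict edge if this cell lies entirely below $P$, and a strict edge if a diagonal step crosses it.
In both cases the cells beneath it and the cells to its right lie entirely below $P$.
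Hence $\Gamma_P$ satisfies \eqref{eq:interval}.

\subsection{Colorings}

A \emph{coloring} of $\Gamma$ is a map $\kappa:V\to\{1,2,\dotsc\}$ with $\kappa(u)<\kappa(v)$ for every strict edge $uv$.
Its \emph{ascents} are the non-strict edges $uv$ with $\kappa(u)<\kappa(v)$, and $\asc(\kappa)$ is their number.
Set
\[
\G_\Gamma(\xvec;q)\coloneqq\sum_{\kappa}q^{\asc(\kappa)}\prod_{v\in V}x_{\kappa(v)}.
\]
For $\Gamma=\Gamma_P$ this is the \emph{vertical-strip LLT polynomial} of $P$.
We usually suppress $q$, and write $\G_\Gamma(x_1,\dotsc,x_m)$ for the sum over colorings with values in $[m]$.

\subsection{Orientations}

Let $\mathcal{O}(\Gamma)$ be the set of orientations of $\Gamma$ in which all strict edges point upwards, that is, towards their larger endpoint.
The non-strict edges that point upwards in $\theta\in\mathcal{O}(\Gamma)$ are \emph{ascending}, and $\asc(\theta)$ is their number.
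We say that $u$ \emph{reaches} $v$ if there is a directed path from $u$ to $v$, possibly of length zero, all of whose edges point upwards.
Group the vertices into \emph{blocks} according to the highest vertex they reach, and let $\lambda(\theta)$ be the partition formed by the block sizes.
Set
\[
\Gh_\Gamma(\xvec;q)\coloneqq\sum_{\theta\in\mathcal{O}(\Gamma)}(q-1)^{\asc(\theta)}\,\e_{\lambda(\theta)}(\xvec).
\]

\subsection{The main recursion}

Fix a decorated unit-interval graph $\Gamma$ on $[n]$.
For $D\subseteq[n]$ we write $\G_D$, $\Gh_D$, $\mathcal{O}(D)$ and $\area(D)$ for the objects attached to the subgraph induced on $D$.
In particular $\G_\emptyset=\Gh_\emptyset=1$.
For vertices $b,c$ and sets of vertices $B,C$ define
\[
\gamma(b,c)\coloneqq
\begin{cases}
q&\text{if $b<c$ and $bc\in E\setminus S$,}\\
0&\text{if $b=c$, or if $c<b$ and $cb\in S$,}\\
1&\text{otherwise,}
\end{cases}
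\qquad
\gamma(B,C)\coloneqq\prod_{b\in B,\;c\in C}\gamma(b,c).
\]
For nonempty $B$, let $r(B)$ be the sum of $(q-1)^{\asc(\theta)}$ over those $\theta\in\mathcal{O}(B)$ in which every vertex reaches $\max B$.
We consider families $(F_D)_{D\subseteq[n]}$ such that
\begin{equation}\label{eq:recursion}
F_D=\sum_{\substack{B\sqcup C=D\\ \max D\in B}}r(B)\,\gamma(B,C)\,\e_{|B|}\,F_C
\qquad\text{for all }D\neq\emptyset.
\end{equation}

\begin{theorem}\label{thm:orientations}
The family $F_D=\Gh_D$ satisfies \eqref{eq:recursion}.
\end{theorem}

\begin{theorem}\label{thm:colorings}
The family $F_D=\G_D$ satisfies \eqref{eq:recursion}.
\end{theorem}

Every set $C$ in \eqref{eq:recursion} is smaller than $D$, so the recursion and the value $F_\emptyset=1$ determine the family.
The two theorems therefore give the result of~\cite{AS22}.

\begin{corollary}\label{cor:main}
Formula~\eqref{eq:main} holds for every decorated unit-interval graph.
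In particular, for every Schr\"oder path $P$ the function $\G_{\Gamma_P}(\xvec;q+1)$ is symmetric and $\e$-positive.
\end{corollary}

\begin{example}\label{ex:small}
The path $\mathtt{nndee}$ gives the triangle on $[3]$ in which only the edge $13$ is strict.
Take $D=[3]$.
Since $\gamma(3,1)=0$, only $B=\{1,3\}$ and $B=[3]$ contribute to \eqref{eq:recursion}.
We have $r(\{1,3\})=1$, $\gamma(\{1,3\},\{2\})=q$ and $r([3])=q(q-1)$.
Hence $\G_\Gamma=q\,\e_{21}+q(q-1)\,\e_3$.
\end{example}

\begin{remark}
For complete graphs without strict edges, \eqref{eq:recursion} becomes a known recurrence, which is stated in~\cite[Sec.~2.2]{AN21b}.
\end{remark}

\section{The recursion for orientations}\label{sec:orientations}

In this section we prove Theorem~\ref{thm:orientations} by removing one block.

\begin{proof}[Proof of Theorem~\ref{thm:orientations}]
Let $k=\max D$, and let $D=B\sqcup C$ with $k\in B$.
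For $\theta\in\mathcal{O}(D)$, the set of vertices that reach $k$ is $B$ if and only if
\begin{enumerate}[(a)]
\item every vertex of $B$ reaches $k$ in the restriction $\theta|_B$, and
\item no edge $cb$ with $c\in C$, $b\in B$ and $c<b$ points upwards.
\end{enumerate}
In this case $B$ is a block of $\theta$.
By (b), an upward path that starts in $C$ stays in $C$, so the other blocks of $\theta$ are those of $\theta|_C$.
Thus $\e_{\lambda(\theta)}=\e_{|B|}\,\e_{\lambda(\theta|_C)}$.

Now sum over all such $\theta$.
The edges inside $B$ contribute $r(B)\,\e_{|B|}$, and the edges inside $C$ contribute $\Gh_C$.
An edge $bc$ with $b\in B$, $c\in C$ and $b<c$ is not restricted by (a) or (b).
It contributes $1$ if it is strict, and $1+(q-1)=q$ otherwise.
An edge $cb$ with $c<b$ must point downwards.
It contributes $0$ if it is strict, and $1$ otherwise.
The product of these last contributions is $\gamma(B,C)$.
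Summing over $B$ gives \eqref{eq:recursion}.
\end{proof}

\section{The recursion for colorings}\label{sec:colorings}

In this section we prove Theorem~\ref{thm:colorings}.
We first treat two colors, and then pass to any number of colors by a computation in an algebra.

\subsection{Two colors}

\begin{lemma}\label{lem:symmetry}
For every decorated unit-interval graph $\Gamma$, the polynomial $\G_\Gamma(x_1,x_2)$ is symmetric in $x_1$ and $x_2$.
\end{lemma}

\begin{proof}
We use induction on the number of edges.
Without edges the polynomial is $(x_1+x_2)^{|V|}$.
Otherwise choose an edge $uw$ with $w-u$ maximal.
Let $\Gamma'$ be obtained by deleting this edge, and $\Gamma''$ by deleting the vertices $u$ and $w$.
Both graphs satisfy \eqref{eq:interval} and have fewer edges.
Let $N$ be the part of $\G_{\Gamma'}(x_1,x_2)$ that comes from colorings with $\kappa(u)=1$ and $\kappa(w)=2$.
Then
\[
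\G_\Gamma(x_1,x_2)=
\begin{cases}
N&\text{if $uw$ is strict,}\\
\G_{\Gamma'}(x_1,x_2)+(q-1)N&\text{otherwise,}
\end{cases}
\]
so it is enough to show that $N$ is symmetric.

By maximality, the edges of $\Gamma'$ at $u$ or $w$ are of two kinds.
First, each of the $s$ vertices $v$ between $u$ and $w$ gives two non-strict edges $uv$ and $vw$.
Exactly one of the two is an ascent, whatever the color of $v$.
Second, there may be edges $tu$ with $t<u$ and edges $wt$ with $t>w$.
The color cannot increase along these.
Hence $N=0$ if an edge of the second kind is strict, and $N=q^{s}x_1x_2\,\G_{\Gamma''}(x_1,x_2)$ otherwise.
\end{proof}

\subsection{An algebra of vertex sets}

We return to the fixed graph $\Gamma$ on $[n]$.
On the free $\setZ[q]$-module with basis $\{y_B:B\subseteq[n]\}$ define a product by
\[
y_B\,y_C\coloneqq\gamma(B,C)\,y_{B\cup C}.
\]
It vanishes unless $B$ and $C$ are disjoint.
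It is associative, since both bracketings of $y_By_Cy_D$ give $\gamma(B,C)\gamma(B,D)\gamma(C,D)\,y_{B\cup C\cup D}$, and $y_\emptyset=1$ is a unit.
We extend scalars as needed, so that the variables $x,z,x_1,x_2,\dotsc$ commute with everything.

Write $y_v$ for $y_{\{v\}}$, and for $0\leq k\leq n$ set
\[
A_k(x)\coloneqq(1+xy_k)\dotsm(1+xy_1),
\qquad
H_k(z)\coloneqq(1+zy_1)\dotsm(1+zy_k).
\]
Since $y_v^2=0$, we have $H_k(z)=A_k(-z)^{-1}$.

\begin{lemma}\label{lem:products}
For $0\leq k\leq n$ the following hold.
\begin{enumerate}[(i)]
\item $A_k(x_1)\dotsm A_k(x_m)=\sum_{D\subseteq[k]}\G_D(x_1,\dotsc,x_m)\,y_D$.
\item $H_k(z)=\sum_{D\subseteq[k]}q^{\area(D)}z^{|D|}\,y_D$.
\item $A_k(x)$ commutes with $H_k(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A product of elements $y_v$ with a repeated factor is zero.
Consider the product of the $y_v$, $v\in D$, in some order.
It is zero if the larger endpoint of some strict edge comes before the smaller one.
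Otherwise it is $q^{a}y_D$, where $a$ counts the non-strict edges in $D$ whose smaller endpoint comes first.
This gives (ii).

In (i), the terms without a repeated factor correspond to maps $\kappa:D\to[m]$, where $y_v$ is taken from $A_k(x_{\kappa(v)})$.
For $u<v$, the factor $y_u$ comes before $y_v$ exactly when $\kappa(u)<\kappa(v)$.
This gives (i).

By (i) with $m=2$ and Lemma~\ref{lem:symmetry}, the element $A_k(x)$ commutes with $A_k(-z)$.
Hence it commutes with the inverse $H_k(z)$.
\end{proof}

\subsection{The exchange relation}

Fix $k\in[n]$.
Put $R_0\coloneqq1$ and
\[
R_j\coloneqq\sum_{\max B=k,\;|B|=j}r(B)\,y_B\qquad\text{for }j\geq1,
\]
so that $R_j=0$ for $j>k$.
By comparing coefficients of $y_D$, we see that a family $(F_D)$ satisfies \eqref{eq:recursion} for all $D$ with $\max D=k$ if and only if
\begin{equation}\label{eq:factor}
\sum_{D\subseteq[k]}F_D\,y_D
=\Big(\sum_{j\geq0}\e_jR_j\Big)\sum_{C\subseteq[k-1]}F_C\,y_C.
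\end{equation}

\begin{lemma}[Exchange relation]\label{lem:exchange}
For all $j\geq0$,
\[
A_k(x)\,R_j=(R_j+xR_{j+1})\,A_{k-1}(x).
\]
\end{lemma}

\begin{proof}
Write $y=y_k$, $H=H_{k-1}(z)$ and $R(z)=\sum_{j\geq0}z^jR_j$.
By Theorem~\ref{thm:orientations}, identity \eqref{eq:factor} holds for $F_D=\Gh_D$.
Apply to its coefficients the $\setZ[q]$-algebra homomorphism given by $\e_j\mapsto z^j$.
It sends $\Gh_D$ to
\[
z^{|D|}\sum_{\theta\in\mathcal{O}(D)}(q-1)^{\asc(\theta)}=q^{\area(D)}z^{|D|}.
\]
By Lemma~\ref{lem:products}\,(ii) the result is $H_k(z)=R(z)H$.
Since $H_k(z)=H(1+zy)$, we get
\[
R(z)=H_k(z)H^{-1}=1+zHyH^{-1},
\qquad\text{and so}\qquad
HyH^{-1}=\sum_{j\geq0}z^jR_{j+1}.
\]
Now use Lemma~\ref{lem:products}\,(iii), first for $k$ and then for $k-1$, together with $y^2=0$:
\begin{align*}
A_k(x)\,R(z)
&=H_k(z)\,A_k(x)\,H^{-1}\\
&=H\,(1+zy)(1+xy)\,A_{k-1}(x)\,H^{-1}\\
&=H\,(1+zy+xy)\,H^{-1}A_{k-1}(x)\\
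&=\big(R(z)+x\,HyH^{-1}\big)\,A_{k-1}(x).
\end{align*}
The coefficient of $z^j$ is the claimed identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colorings}]
We claim that for all $m\geq0$,
\begin{equation}\label{eq:product}
A_k(x_1)\dotsm A_k(x_m)
=\Big(\sum_{j\geq0}\e_j(x_1,\dotsc,x_m)\,R_j\Big)A_{k-1}(x_1)\dotsm A_{k-1}(x_m).
\end{equation}
For $m=0$ both sides are $1$.
For $m\geq1$, take the identity for the variables $x_2,\dotsc,x_m$ and multiply it on the left by $A_k(x_1)$.
Lemma~\ref{lem:exchange} and the relation
\[
\e_j(x_1,\dotsc,x_m)=\e_j(x_2,\dotsc,x_m)+x_1\,\e_{j-1}(x_2,\dotsc,x_m)
\]
turn the result into \eqref{eq:product}.

By Lemma~\ref{lem:products}\,(i), identity \eqref{eq:product} is \eqref{eq:factor} for $F_D=\G_D$ in $m$ variables.
As $k$ and $m$ are arbitrary, the theorem follows.
\end{proof}

This completes the proof of Corollary~\ref{cor:main}.

\begin{remark}
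One can see in advance why elementary symmetric functions must appear in \eqref{eq:product}.
Consider the quotient
\[
A_k(x_1)\dotsm A_k(x_m)\,A_{k-1}(x_m)^{-1}\dotsm A_{k-1}(x_1)^{-1}.
\]
By commutativity it is symmetric in $x_1,\dotsc,x_m$.
Its two middle factors multiply to $1+x_my_k$, so it has degree at most one in $x_m$, and hence in every variable.
A symmetric polynomial with this property is a linear combination of $\e_0,\dotsc,\e_m$.
\end{remark}

\section{Applications and further directions}\label{sec:applications}

\subsection{A sum over set partitions}

The weights $r(B)$ factor.
Indeed, every vertex of $B$ reaches $\max B$ if and only if each other vertex has an edge pointing upwards from it within $B$, and these conditions concern disjoint sets of edges.
Let $d_B(v)$ be the number of non-strict edges from $v$ to larger vertices of $B$.
Let $\varepsilon_B(v)$ be $0$ if there is a strict edge from $v$ to a larger vertex of $B$, and $1$ otherwise.
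Then
\[
r(B)=\prod_{v\in B,\;v<\max B}\big(q^{d_B(v)}-\varepsilon_B(v)\big).
\]
Iterating \eqref{eq:recursion} gives the following form of the expansion.

\begin{corollary}
For every decorated unit-interval graph $\Gamma$ on $[n]$,
\[
\G_\Gamma(\xvec;q)=\sum_{B_1,\dotsc,B_\ell}\;\prod_{i<j}\gamma(B_i,B_j)\;\prod_{i=1}^{\ell}r(B_i)\,\e_{|B_i|}(\xvec),
\]
where the sum is over the set partitions of $[n]$, with blocks listed by decreasing maxima.
\end{corollary}

If there are no strict edges, then $r(B)\in(q-1)^{|B|-1}\mathbb{N}[q]$.
The coefficient of $\e_\lambda$ therefore lies in $(q-1)^{n-\ell(\lambda)}\mathbb{N}[q]$, a fact due to Abreu and Nigro~\cite[Thm.~1.2]{AN21b}.

\subsection{Other graphs}

Condition~\eqref{eq:interval} was used only through Lemma~\ref{lem:symmetry}, and that lemma was applied only to induced subgraphs of $\Gamma$.
Since $\Gh_D$ is always symmetric, we obtain a criterion for arbitrary graphs.

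\begin{corollary}
Let $\Gamma$ be any decorated graph on $[n]$.
Then $\G_D=\Gh_D$ for all $D\subseteq[n]$ if and only if $\G_D(x_1,x_2)$ is symmetric for all $D\subseteq[n]$.
\end{corollary}

\subsection{An open problem}

We have not reproved the stronger results of~\cite{AD26} on flip classes and circular graphs.
In the circular case there is no largest vertex to remove, so our argument does not apply as it stands.

\begin{problem}
Is there an exchange relation that yields the flip-class refinement, or the circular analog, of \eqref{eq:main}?
\end{problem}

\end{document}
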